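\documentclass{elsart}
\usepackage{amssymb, amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\tg}{\tilde{\mathbf g}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\begin{document}

\begin{frontmatter}

\title{The EM-Algorithm Is Nearly Minimax Optimal for Multivariate Normal Mixture Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The likelihood theory of multivariate normal mixtures concerns a global maximum, which the EM-algorithm need not find. We prove a guarantee for the algorithm itself, with all proportions, means and covariance matrices updated. The true mixture may have any number of components, with unequal covariance matrices and no separation; its parameters need only lie in a compact set. The penalized EM-algorithm of Chen and Tan is started from a fixed lattice of $O((\log n)^{6d})$ components. After $O(\log n/\log\log n)$ iterations, and at all later ones, the penalized log-likelihood is within a power of $\log n$ of its global maximum, and the squared Hellinger error is $O((\log n)^{6d+c}/n)$. This rate is minimax optimal up to logarithmic factors. A similar result holds for the constrained EM-algorithm with random initial means. We also give a rule that detects poor local maxima of a fit of fixed order, and a penalty under which every local maximum is nearly optimal.
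\end{abstract}

\begin{keyword}
EM-algorithm \sep Hellinger distance \sep Local maximum \sep Multivariate normal mixture \sep Penalized likelihood.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Multivariate normal mixtures are a basic tool of cluster analysis and density estimation. When the covariance matrices are unknown and unequal, the likelihood has no maximum \cite{day}. Chen and Tan \cite{ct} repaired this by a penalty on the covariance matrices. They showed that the penalized maximum likelihood estimator (PMLE) is strongly consistent (see also \cite{alex}), and they derived an EM-algorithm with closed-form steps. Their theorems apply to estimators whose penalized likelihood is about as large as that of the true mixture. The algorithm, however, is only known to approach stationary points \cite{wu}. In their simulations it is run from ten initial values, one of which is the true parameter. This leaves open whether the estimator that is actually computed is a good one.

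The question has been studied intensively. Local convergence is known when the initial value is close to the truth \cite{bwy,kc}. Global convergence is known for symmetric two-component mixtures with known covariance matrix \cite{dtz,xhm1,xhm2}. With three or more equally weighted components there can be poor local maxima that attract most random starts \cite{jin}. It has been conjectured that fitting extra components removes the difficulty \cite{csxz}. For well separated spherical components this works if the algorithm is combined with pruning \cite{ds}. Zhou et al.\ \cite{zhou} proved the conjecture for a gradient version of the algorithm, with identity covariance matrices and well separated means; the separation needed is studied in \cite{zhang}. Related gradient flows are treated in \cite{wang,ywr}. We know of no global guarantee for the standard algorithm with general unknown covariance matrices.

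We give such a guarantee here, with no condition on separation, on the mixing proportions or on the true order. The algorithm of \cite{ct} is used unchanged. Its initial value is a lattice of narrow components that does not depend on the data. In fixed dimension it then attains a nearly parametric rate for the mixture density in nearly linear time. Rates of this kind are known for global maximizers of the likelihood \cite{gv,sg}, and they can be reached by convex programming over location mixtures. Our contribution is that the EM-algorithm attains them.

The proof has two parts. The first shows that, for a continuum of components and infinitely many data, each iteration divides the bias by a large factor. For one or two updates of the proportions alone, this effect was found by Chung and Lindsay \cite{cl}. It is related to the multiplicative bias correction of \cite{jln} and the iterated approximations of \cite{krv}. The second part controls the sampling error over an unbounded number of iterations. This cannot be done by linearization alone, since components that see few observations may collapse or spread out. We apply the monotonicity of the algorithm to a reweighted sample, which covers these components as well.

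Section 2 describes the algorithm and states the main theorems. Section 3 deals with the detection and removal of poor local maxima. All proofs are in the Appendix.

\section{Penalized likelihood and the EM-algorithm}

\subsection{The algorithm and its initial value}

Write $\varphi(x;\mu,\Sigma)$ for the normal density on $\R^d$, $\varphi(x)$ for the standard one, and
\[
f(x;G)=\int\varphi(x;\mu,\Sigma)\,dG(\mu,\Sigma).
\]
For $K\ge1$, let $\cG_K$ be the set of all distributions $G$, finitely supported or not, on
\[
\{(\mu,\Sigma):\ |\mu|\le K,\ K^{-1}I\preceq\Sigma\preceq KI\}.
\]
Every finite mixture with nonsingular components belongs to some $\cG_K$. We observe a random sample $x_1,\ldots,x_n$ from $f_0=f(\cdot;G_0)$, with sample covariance matrix $S_x$. The loss is $H^2(f,f_0)=\int(\sqrt f-\sqrt{f_0})^2$.

Let $l_n(G)=\sum_i\log f(x_i;G)$. If $G$ has proportions $\pi_j$ at $(\mu_j,\Sigma_j)$, $j\le p$, the criterion of \cite{ct} is $pl_n=l_n+p_n$, where
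\begin{equation}\label{pen}
p_n(G)=-a_n\sum_{j=1}^p\{\tr(S_x\Sigma_j^{-1})-\log\det(S_x\Sigma_j^{-1})-d\}.
\end{equation}
We have added a constant so that $p_n\le0$. The E-step computes $\gamma_j(x)=\pi_j\varphi(x;\mu_j,\Sigma_j)/f(x;G)$. The M-step returns
\begin{equation}\label{em}
\begin{aligned}
\pi_j'&=\frac1n\sum_i\gamma_j(x_i),\qquad
\mu_j'=\frac{1}{n\pi_j'}\sum_i\gamma_j(x_i)x_i,\\
\Sigma_j'&=\frac{2a_nS_x+\sum_i\gamma_j(x_i)(x_i-\mu_j')(x_i-\mu_j')^\top}{2a_n+n\pi_j'}.
\end{aligned}
\end{equation}
We denote the iterates by $G^{(t)}$.

Throughout, $c$ is a sufficiently large absolute constant, $C_d$ is a sufficiently large constant depending only on $d$, and $n\ge3$. Choose any
\begin{equation}\label{tuning}
L\ge C_dK\log n,\qquad\mbox{and put}\qquad h=L^{-4},\quad T=\lceil\log n/\log L\rceil .
\end{equation}
The initial value $G^{(0)}$ has $\pi_j=1/p$, $\Sigma_j=h^2I$ and $\mu_j=\xi_j$. In the {\it lattice start}, $\xi_1,\ldots,\xi_p$ are the points of $L^{-5}{\mathbb Z}^d$ in the ball $\{|x|\le L\}$, so that $p\le(3L^6)^d$. In the {\it random start}, they are drawn uniformly from that ball, independently of each other and of the data.

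\subsection{Rate of convergence of the iterates}

\begin{thm}\label{T1}
Let $G_0\in\cG_K$ and $n^{-1}\le a_n\le1$. Put $\Delta_n=L^{6d+c}$ and assume $\Delta_n\le n$. Run (\ref{em}) from the lattice start. With probability at least $1-n^{-2}$, for all $t\ge T$,
\begin{equation}\label{main1}
l_n(G_0)-\Delta_n\le pl_n(G^{(t)})\le\sup_G pl_n(G)\le l_n(G_0)+\Delta_n,
\end{equation}
where the supremum is over all $G$ of order at most $p$, and
\begin{equation}\label{main2}
H^2\{f(\cdot;G^{(t)}),f_0\}\le\Delta_n/n .
\end{equation}
\end{thm}

Both penalties used in \cite{ct}, $a_n=n^{-1}$ and $a_n=n^{-1/2}$, are covered. For fixed $K$ and $d$, the smallest admissible $L$ gives the rate $(\log n)^{6d+c}/n$. No estimator improves on $1/n$ even for a single normal distribution with unknown mean. If $K$ is unknown, $L=(\log n)^2$ is admissible for all large $n$. Reaching $G^{(T)}$ takes $O(npT)$ arithmetic operations, and no early stopping is needed.

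The first iterate is essentially a kernel estimate with bandwidth of order $h$. Its bias is in general only as small as a power of $1/\log n$. The theorem says that the later iterations reduce the squared error to nearly $1/n$, without being halted by a local maximum or upset by degenerating components.

The lattice can be replaced by random points if more components are used. We then bound the eigenvalues from below, as in the constrained algorithm of \cite{ing}.

\begin{thm}\label{T2}
Let $G_0\in\cG_K$ and $L^{13d+c}\le p\le n$. Run (\ref{em}) with $a_n=0$ from the random start, and in each M-step raise to $h^2/4$ any eigenvalue of $\Sigma_j'$ below that value. Then the conclusions of Theorem \ref{T1} hold with $\Delta_n=L^{13d+c}n/p$, the supremum being restricted to $\Sigma_j\succeq h^2I/4$.
\end{thm}

The squared error is thus $1/p$ up to logarithmic factors in every dimension, and it is nearly minimax for $p=n$.

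\section{Poor local maxima}

\subsection{Detection in a fit of fixed order}

To estimate $G_0$ itself, one fits a fixed number $k$ of components from several initial values. It is usually not known when enough of them have been tried. Theorem \ref{T1} provides a benchmark. Take $L=(\log n)^2$, compute $G^{(T)}$ from the lattice start, and {\it accept} a fit $G$ if
\[
pl_n(G)\ge pl_n(G^{(T)})-2\Delta_n .
\]

\begin{thm}\label{T3}
Let $G_0$ have at most $k$ components, all nonsingular, and let $n^{-1}\le a_n\le1$. The following holds almost surely. For large $n$, the PMLE of order $k$ is accepted, and every accepted output $G$ of (\ref{em}) with at most $k$ components satisfies $H^2\{f(\cdot;G),f_0\}\le13\Delta_n/n$. Every sequence of such accepted outputs converges weakly to $G_0$, whatever initial values produced it.
\end{thm}

\subsection{Removal by a penalty}

Extra components do not remove the poor local maxima of $pl_n$. Give proportion one to the normal distribution with the sample mean and covariance matrix. Add any number of components with proportion zero, covariance matrix $S_x$ and means far from the data. The result is a local maximum for every sample.

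A different penalty does remove them. Let $\xi_1,\ldots,\xi_p$ list each point of the lattice $\lceil L^{13d}\rceil$ times, and put
\begin{equation}\label{pen2}
pl_n^*(G)=l_n(G)-a_n\sum_{j=1}^p\KL\{\varphi(\cdot;\xi_j,h^2I),\varphi(\cdot;\mu_j,\Sigma_j)\},
\end{equation}
where $\KL$ is the Kullback--Leibler divergence. The parameter space is given by $\pi_j\ge0$, $\sum\pi_j=1$ and $\Sigma_j\succeq h^2I$. The M-step remains explicit. Component $j$ receives $a_n$ pseudo-observations from $N(\xi_j,h^2I)$, and small eigenvalues are raised to $h^2$.

\begin{thm}\label{T4}
Let $n^{-1}\le a_n\le1$. For any data with $|x_i|\le L/2$, every local maximum $G$ of $pl_n^*$ satisfies
\[
l_n(G)\ge\sup_{G'\in\cG_K}l_n(G')-1 .
\]
If the data are sampled from $f(\cdot;G_0)$ with $G_0\in\cG_K$, then with probability at least $1-n^{-2}$ every local maximum satisfies $H^2\{f(\cdot;G),f_0\}\le L^{13d+c}/n$.
\end{thm}

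The proof combines the gradient criterion of Lindsay \cite{lind} with a dimension count of the kind used for low-rank semidefinite programs \cite{bm}.

{\bf Summary and limitations.} From a simple initial value with enough components, the EM-algorithm estimates a normal mixture density almost as well as the global maximum does. We do not prove that $G^{(t)}$ approaches $G_0$. This does not follow from (\ref{main2}), because normal mixtures of unrestricted order are not identifiable. For $G_0$ we have only Theorem \ref{T3}, which certifies a fit but does not find one. The number of components grows exponentially with $d$. The exponents have not been optimized and are not meant as practical settings.

\newpage

{\bf Appendix}

We compare the iterates with a reference path that does not depend on the data. Lemmas 1 and 2 construct this path. Lemma 3 collects the facts needed about the sample. Lemmas 4 and 5 are deterministic and show that the iterates stay close to the path.

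{\bf Conventions.} Let $B=\{x\in\R^d:|x|\le L/2\}$. Theorems \ref{T1} and \ref{T2} are proved together, as Cases A and B, with the following notation.
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $N$ & $\nu^2$ & $v$ & $\lambda_*$\\ \hline
Case A & $p$ & $N/n$ & $L^{-5d}$ & $n^{-3}$\\
Case B & $L^{13d}$ & $N/p$ & ${\rm vol}(2B)/p$ & $h^2/4$\\ \hline
\end{tabular}
\]
Put $\alpha=2a_n/n$. In both cases $p\le n$, $N/n\le\nu^2$, $pv\le(3L)^d$ and $\alpha\le2\nu^2/p$.

The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $d$. By (\ref{tuning}) we may assume $C\le L$ and $(nL)^C\le e^{L/4}$ for each such constant. We write $a\lesssim b$, or $a=O^*(b)$, if $|a|\le L^kb$ for an absolute constant $k$. These exponents do not depend on $c$. Since $\Delta_n\le n$ and $c$ is large, $\nu$ is smaller than any prescribed absolute power of $1/L$. It suffices to prove (\ref{main1}) and (\ref{main2}) with $O^*(n\nu^2)$ in place of $\Delta_n$.

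A {\it component} is a function $g=\pi\varphi(\cdot;\mu,\Sigma)$ with weight $\pi>0$. We identify $G$ with the array $(g_j)$ of its components, and allow the weights to have any sum. We put $f=\sum g_j$, $\gamma_j=g_j/f$ and $\bg=(\sqrt{g_j})_j$, so that $|\bg|=\sqrt f$. The norm $\|\cdot\|$ is that of $L^2(\R^d)$. Expectations under $f_0$ and the empirical distribution are $P$ and $P_n$. The vector $\tau(x)$ lists the monomials of degree at most two.

For nonnegative functions let $\KL(u,f)=\int\{u\log(u/f)-u+f\}$. Where $u>0$, the integrand is $u\,\psi(\sqrt{f/u})$ with $\psi(y)=y^2-1-2\log y$. Since $(y-1)^2\le\psi(y)\le C\{1+\log_+(1/y)\}(y-1)^2$,
\begin{equation}\label{klh}
H^2(u,f)\le\KL(u,f),\qquad \KL(u,f)\lesssim H^2(u,f)\ \mbox{ if } u\le e^{L^{12}}f .
\end{equation}

The following bounds hold for each normal density in the mixture $f_0$, and hence for $f_0$:
\begin{equation}\label{f1}
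\begin{aligned}
&e^{-L^3}\le f_0\le e^{L/2},\quad |\nabla\log f_0|\le2KL\quad\mbox{on }2B,\\
&f_0(x)\le e^{-3L}\ \mbox{ for }|x|\ge L/4,\qquad \int_{|x|\ge L/4}(1+|x|^2)f_0\le e^{-3L}.
\end{aligned}
\end{equation}
Let $\delta=L^{-2}$ and $\rho_t=2\delta(T+1-t)$. Let $U(\rho)$ be the open $\rho$-neighbourhood of the real ball $2B$ in ${\mathbb C}^d$. Replacing $x\in2B$ by $x+w$, with $w$ complex and $|w|\le2\rho_0$, multiplies each normal density in $f_0$ by some $e^{\theta(w)}$ with $\theta(0)=0$ and $|\nabla\theta|\le3KL$. Also $KL\rho_0$ is small by (\ref{tuning}). Therefore
\begin{equation}\label{f2}
|f_0(\zeta')/f_0(\zeta)-1|\le CKL|\zeta'-\zeta|\quad\mbox{for }\zeta,\zeta'\in U(\rho_0),\ |\zeta'-\zeta|\le\delta .
\end{equation}
Finally let $\cZ=[-L,L]^d$, and note that $h|z|<\delta$ for $z\in\cZ$.

The first lemma is a standard bound for the trapezoidal rule; see \cite{tw}.

{\bf Lemma 1}: {\it Let $\Gamma$ be holomorphic near $\{z:|{\rm Re}\,z_l|\le L+1,\ |{\rm Im}\,z_l|\le L,\ l\le d\}$, with $|\Gamma(z)|\le A\exp(-|{\rm Re}\,z|^2/4+|{\rm Im}\,z|^2)$ there. For every translate ${\mathcal N}$ of $L^{-1}{\mathbb Z}^d$,
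\[
\Big|L^{-d}\sum_{z\in{\mathcal N}\cap\cZ}\Gamma(z)-\int_\cZ\Gamma\Big|\le CAe^{-L^2/5}.
\]}

{\bf Proof of Lemma 1:} Let $d=1$ and let $z_0$ be a node. Choose midpoints $a<b$ between consecutive nodes so that $(a,b)$ and $[-L,L]$ contain the same nodes. Let $S_\pm$ run from $a$ to $b$ through $a\pm iL$ and $b\pm iL$. By the residue theorem,
\[
L^{-1}\sum\Gamma(z)-\int_a^b\Gamma=\sum_\pm\int_{S_\pm}\frac{\Gamma(z)\,dz}{e^{\mp2\pi iL(z-z_0)}-1}.
\]
The denominators have modulus at least $e^{2\pi L|{\rm Im}\,z|}/2$. The right side is therefore at most $CAe^{-(L-1)^2/4}$ in modulus, and so is $\int_a^b\Gamma-\int_{-L}^L\Gamma$. For $d>1$, replace integrals by sums one coordinate at a time. \hfill$\Box$

\vspace{2ex}
Put $w_j=vf_0(\xi_j)$ and $\eta_t=L^{-t-1}+\nu$.

{\bf Lemma 2}: {\it Except, in Case B, on an event of probability at most $e^{-L}$ for the $\xi_j$, there are components $\tilde g_{jt}$, $0\le t\le T$, not depending on the data, with the following properties. Here $\tilde f_t=\sum_j\tilde g_{jt}$ and $\tilde\gamma_{jt}=\tilde g_{jt}/\tilde f_t$.
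\begin{enumerate}
\item[(a)] The $\tilde\gamma_{j0}$ are the E-step weights of $G^{(0)}$. For all $t$, $\tilde\gamma_{jt}\le N/p$ on $B$ and $\int_B\tilde\gamma_{jt}f_0\le Cw_j$. Also $1/2\le\sum w_j\le2$.
\item[(b)] For $t\ge1$, $\tilde g_{jt}$ has weight in $[w_j/2,2w_j]$, mean within $h$ of $\xi_j$, and covariance matrix between $h^2I/2$ and $2h^2I$. Moreover $|\tilde f_t/f_0-1|\le2\eta_t$ on $B$, and $\int_{B^c}\tilde f_t\le\nu^2$.
\item[(c)] For $1\le t<T$, $|\log(\tilde g_{j,t+1}/\tilde g_{jt})|\lesssim\eta_t$ on $B$, and $\|\sqrt{\tilde g_{j,t+1}}-\sqrt{\tilde g_{jt}}\|\le C\eta_t\sqrt{w_j}$.
\item[(d)] If $w_j\ge n^{-2}$, then
\begin{align*}
\int\tau\tilde g_{j,t+1}&=\int_B\tau\tilde\gamma_{jt}f_0+O^*(\nu w_j)\quad(0\le t<T),\\
\int\tau\tilde g_{jt}&=\int_B\tau\tilde g_{jt}+O^*(\nu w_j)\quad(1\le t\le T).
\end{align*}
\end{enumerate}}

{\bf Proof of Lemma 2:}

\noindent{\bf Step 1.} We first run the algorithm on $f_0$ with a continuum of components. They are labelled by $\xi$ and written in the variable $z=(x-\xi)/h$. Put $k_0(\xi,z)=\varphi(z)$ and $q_0=0$. For $t\ge1$ we shall define
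\[
k_t(\xi,z)=f_0(\xi)\varphi(z)e^{q_t(\xi;z)},
\]
where $q_t$ is a quadratic polynomial in $z$. Its coefficients will be holomorphic in $\xi\in U(\rho_t)$ and real for real $\xi$. We write $|q|_*$ for the norm of the coefficient vector. The mixture and the E-step are
\[
F_t(x)=\int_\cZ k_t(x-hz,z)\,dz,\qquad
k_t^+(\xi,z)=k_t(\xi,z)\frac{f_0(\xi+hz)}{F_t(\xi+hz)} .
\]
The M-step defines $q_{t+1}$ by
\begin{equation}\label{match}
\int_\cZ\tau(z)k_{t+1}(\xi,z)\,dz=\int_\cZ\tau(z)k_t^+(\xi,z)\,dz .
\end{equation}
We show by induction that this is possible and that, for $1\le t\le T$,
\begin{equation}\label{ind}
|q_t-q_{t-1}|_*\le CL^{-t}\ \mbox{ on }U(\rho_t),\qquad
|F_t/f_0-1|\le L^{-t-1}\ \mbox{ on }U(\rho_t-\delta).
\end{equation}
Suppose that (\ref{ind}) holds up to some $t<T$. Then $|q_t|_*\le C/L$, and for $\xi\in U(\rho_{t+1})$ and $z\in\cZ$,
\begin{equation}\label{kplus}
k_t^+(\xi,z)=f_0(\xi)\varphi(z)e^{q_t(\xi;z)}(1+\vartheta),\qquad|\vartheta|\le2L^{-t-1}.
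\end{equation}
For $t=0$, (\ref{kplus}) follows instead from (\ref{f2}).

The map $\Psi(q)=\int_\cZ\tau\varphi e^q$ is holomorphic and bounded on a fixed complex neighbourhood of zero. Its derivative at zero tends to an invertible Gram matrix as $L\to\infty$. Hence $\Psi$ has a holomorphic inverse on a ball of fixed radius about $\Psi(0)$. This inverse has Lipschitz constant $C$ and maps real points to real points. By (\ref{kplus}), equation (\ref{match}) has a holomorphic solution with $|q_{t+1}-q_t|_*\le CL^{-t-1}$.

Let $e_t=k_{t+1}-k_t^+$. Then $|e_t(\xi,z)|\le CL^{-t-1}|f_0(\xi)|e^{-|z|^2/4}$. By construction $\int_\cZ k_t^+(x-hz,z)\,dz=f_0(x)$, and by (\ref{match}) $\int_\cZ e_t(x,z)\,dz=0$. Thus
\[
F_{t+1}(x)-f_0(x)=\int_\cZ\{e_t(x-hz,z)-e_t(x,z)\}\,dz .
\]
For $x\in U(\rho_{t+1}-\delta)$, apply the Schwarz lemma to $e_t(\cdot,z)$ on the complex ball of radius $\delta$ about $x$, and use (\ref{f2}). The right side is at most $C(h/\delta)L^{-t-1}|f_0(x)|\le L^{-t-2}|f_0(x)|$ in modulus. This proves (\ref{ind}).

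\noindent{\bf Step 2.} Define $\tilde g_{jt}(x)=vh^{-d}k_t(\xi_j,(x-\xi_j)/h)$. We claim that
\begin{equation}\label{quad}
|\tilde f_t/F_t-1|\le\nu\quad\mbox{on }B,\qquad0\le t\le T .
\end{equation}
Let $x\in B$, $\xi\in2B$ and $z=(x-\xi)/h$. By (\ref{f1}), $|\log\{f_0(\xi)/f_0(x)\}|\le|z|$. With (\ref{ind}) this gives, for all $t\ge0$,
\begin{equation}\label{env}
k_t(\xi,z)\le CF_t(x)e^{-|z|^2/4},\qquad
k_t(\xi,z)\frac{f_0(x)}{F_t(x)}\le Cf_0(\xi)e^{-|z|^2/4}.
\end{equation}

In Case A, $vh^{-d}=L^{-d}$. Lemma 1 applies to $\Gamma(z)=k_t(x-hz,z)$ with $A=CF_t(x)$. By (\ref{env}), the nodes outside $\cZ$ contribute at most $CF_t(x)e^{-L^2/5}$. This proves (\ref{quad}).

In Case B, by (\ref{env}), $\tilde f_t(x)/F_t(x)$ is a sum of $p$ independent terms in $[0,CL^{5d}/p]$, and its mean is $1+O(e^{-L^2/5})$. By Bernstein's inequality it differs from one by more than $\nu/2$ with probability at most $2\exp(-L^{8d}/C)$. Both $\log\tilde f_t$ and $\log F_t$ have Lipschitz constant at most $L^{10}$ on $B$; for $F_t$ use Cauchy's estimate. A union bound over $t$ and a $\nu L^{-11}$-net of $B$ proves (\ref{quad}).

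\noindent{\bf Step 3.} The first three claims in (a) follow from the definition of $k_0$, (\ref{quad}) and (\ref{env}). The bounds on $q_t$ give (c) and the first sentence of (b); in fact the weights are $w_j\{1+O(1/L)\}$. The bound on $\tilde f_t/f_0$ follows from (\ref{ind}) and (\ref{quad}).

The indices with $|\xi_j|>L/4$ have $\sum w_j\le pve^{-3L}\le e^{-2L}<n^{-2}$. For any other index, the cube $\xi_j+h\cZ$ lies in $B$. Outside this cube, $|\tau|\tilde g_{jt}$ (for $t\ge1$) and $|\tau|\tilde\gamma_{jt}f_01_B$ have integrals at most $e^{-L}w_j$. Integrating $\tilde f_1$ over $B$ now bounds $\sum w_j$ as in (a). The bound on $\int_{B^c}\tilde f_t$ and the second line of (d) follow. On the cube, $\tilde\gamma_{jt}f_0=vh^{-d}k_t^+(\xi_j,z)\{1+O(\nu)\}$. Since the entries of $\tau(x)$ are quadratic in $z$, (\ref{match}) gives the first line of (d). \hfill$\Box$

\vspace{2ex}
Let $\cF$ be the set of arrays that have at most $p+1$ components, total weight at most 3, means in $2B$, eigenvalues in $[\lambda_*,2L^2]$, and $f\ge e^{-L^{11}}$ on $B$. Such arrays have $f\le e^L$. Put $u_t=\tilde f_t1_B$ for $1\le t\le T$, $u_\infty=f_01_B$, and $\omega_t=u_t/f_0$.

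{\bf Lemma 3}: {\it Given the reference path, the following hold with probability at least $1-n^{-3}$.
\begin{enumerate}
\item[(a)] All $x_i$ lie in $B$, and $S_x\succeq I/(2K)$.
\item[(b)] For all $t\in\{1,\ldots,T,\infty\}$ and $G\in\cF$,
\[
|(P_n-P)\{\omega_t\log(u_t/f)\}|\le L^{-1}\KL(u_t,f)+O^*(N/n).
\]
\item[(c)] For $1\le t\le T$ and all $G\in\cF$ with $p$ components,
\[
\sum_jP_n(\sqrt{\gamma_j}-\sqrt{\tilde\gamma_{jt}})^2\le16\|\bg-\tg_t\|^2+O^*(N/n).
\]
\item[(d)] For all $j$ and $0\le t\le T$, if $s$ is an entry of $\tau1_B$ or (for $t\ge1$) of $\eta_t^{-1}(\omega_t-1)\tau1_B$, then
\[
|(P_n-P)(s\tilde\gamma_{jt})|\lesssim\nu\sqrt{w_j/p}+\nu^2/p .
\]
\end{enumerate}}

{\bf Proof of Lemma 3:} We use Bernstein's inequality in this form: if $|Y|\le A$, then with probability at least $1-2e^{-r}$,
\begin{equation}\label{bern}
|(P_n-P)Y|\le\sqrt{2rPY^2/n}+2Ar/n .
\end{equation}
Taking $r=L$ gives (d), by Lemma 2(a) and $|s|\le L^2$. With (\ref{f1}) it also shows that all $x_i\in B$ and that $S_x$ is within $O^*(n^{-1/2})$ of the covariance matrix of $f_0$, except with probability $Ce^{-L}$. That matrix is at least $I/K$, which gives (a).

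For fixed $t$, let $\chi=1_B\min\{1,|\bg-\tg_t|^2/\tilde f_t\}$. For nonzero vectors,
\begin{equation}\label{unit}
\big|a/|a|-b/|b|\big|\le2|a-b|/|b| .
\end{equation}
So the left side of (c) is at most $4P_n\chi$, and $P\chi\le2\|\bg-\tg_t\|^2$.

Both $\chi$ and the terms in (b) depend on $G$ only through the number $\int f$ and the functions $f$ and $|\bg-\tg_t|^2$ on $B$. We claim that these triples have an $e^{-2L^{11}}$-net in the supremum norm, with centres from $\cF$, whose cardinality has logarithm $O^*(N)$. In Case A, discretize the $O(p)$ parameters.

In Case B, each of the two functions is a linear combination of terms $e^Q$, where $Q$ is quadratic and $|Q|\le L^{11}$ on $B$. The absolute values of the coefficients have a bounded sum. Truncating the exponential series at degree $\lceil L^{12}\rceil$ shows that
\begin{equation}\label{poly}
\mbox{$e^Q$ is within $e^{-2L^{12}}$ on $B$ of a polynomial of degree at most $2\lceil L^{12}\rceil$.}
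\end{equation}
These polynomials form a space of dimension at most $N$, and our functions are bounded by $Ce^L$. The volume bound for covering numbers proves the claim. Passing to the nearest centre changes $\chi$ and the terms in (b) by $O(1/n)$.

Now apply (\ref{bern}) at every centre, with $r=O^*(N)$ large enough for a union bound. For $Y=\chi$ we get $P_n\chi\le2P\chi+3r/n$, and hence (c). For $Y=\omega_t\log(u_t/f)$ we have $|Y|\lesssim1$. The inequality $y^2\le(2+|y|)(e^{-y}-1+y)$ gives $PY^2\lesssim\KL(u_t,f)$. Then (b) follows from (\ref{bern}) and the inequality between arithmetic and geometric means. \hfill$\Box$

\vspace{2ex}
From now on we assume the conclusions of Lemmas 2 and 3. We need the algorithm for a reweighted sample. Given $G$ and a positive function $\omega$, let $\pi$, $\mu$ and $V$ be the mass, mean and covariance matrix of the measure $\omega\gamma_jP_n$. The $j$th component of $M_\omega G$ has weight $\pi$, mean $\mu$ and covariance matrix $(\pi V+\alpha S_x)/(\pi+\alpha)$. In Case B its small eigenvalues are raised to $h^2/4$. Thus $M_1$ is the actual iteration. Put $\Pi(G)=-p_n(G)/n\ge0$ and
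\[
\ell_\omega(G)=P_n(\omega\log f)-\int f-\Pi(G).
\]

{\bf Lemma 4}: {\it Let $G'=M_1G$ and $G''=M_\omega G$, where in Case B all $\Sigma_j\succeq h^2I/4$.
\begin{enumerate}
\item[(a)] $\ell_\omega(G'')\ge\ell_\omega(G)+\|\bg''-\bg\|^2$.
\item[(b)] If $|\omega-1|\le\epsilon\le1/2$ on $B$, then for every $j$,
\[
|\pi_j''/\pi_j'-1|+|\Sigma_j'^{-1/2}(\mu_j''-\mu_j')|+|\Sigma_j'^{-1/2}\Sigma_j''\Sigma_j'^{-1/2}-I|\lesssim\epsilon .
\]
Both arrays have means in $B$ and eigenvalues in $[\lambda_*,L^2]$.
\end{enumerate}}

{\bf Proof of Lemma 4:} (a) By Jensen's inequality, $\log(f''/f)\ge\sum_j\gamma_j\log(g_j''/g_j)$. So $\ell_\omega(G'')-\ell_\omega(G)$ is at least a sum over $j$. Dropping the index, its terms in Case A are
\begin{align*}
&\pi''\log\frac{\pi''}{\pi}-\pi''+\pi+\frac{\pi''}{2}(\mu''-\mu)^\top\Sigma^{-1}(\mu''-\mu)\\
&\qquad+\frac{\pi''+\alpha}{2}\{\tr(\Sigma''\Sigma^{-1})-\log\det(\Sigma''\Sigma^{-1})-d\}.
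\end{align*}
This is at least $\KL(g'',g)\ge H^2(g'',g)$. In Case B there is the additional term $\frac12\pi''\tr\{(\Sigma''-V'')(\Sigma''^{-1}-\Sigma^{-1})\}$. It equals $\frac12\pi''\tr\{(\Sigma''-V'')(4h^{-2}I-\Sigma^{-1})\}$, which is nonnegative.

(b) Clearly $|\pi''/\pi'-1|\le\epsilon$. For any vector $a$,
\[
\pi''a^\top V''a=\min_yP_n\{\omega\gamma(a^\top x-y)^2\},
\]
so $\pi''V''$ lies between $(1-\epsilon)\pi'V'$ and $(1+\epsilon)\pi'V'$. Also
\[
\pi''|a^\top(\mu''-\mu')|=|P_n\{(\omega-1)\gamma\,a^\top(x-\mu')\}|\le\epsilon\pi'(a^\top V'a)^{1/2}.
\]
In Case A, $V'\preceq L^2I/4\preceq L^3S_x$, so $V'\preceq L^3\Sigma'$ and the bound follows. The smallest eigenvalue is at least $\alpha/(8K)\ge n^{-3}$. In Case B the bound follows because $\Sigma'\succeq h^2I/4$, and because raising eigenvalues is a projection onto a convex set in the Frobenius norm. \hfill$\Box$

\vspace{2ex}
For $1\le t\le T$, let $f_t$ and $\bg_t$ belong to $G^{(t)}$, and put
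\[
D_t=\|\bg_t-\tg_t\|,\qquad E_t=\KL(u_t,f_t)+\Pi(G^{(t)}),\qquad\Phi_t=E_t+L^{-2}D_t^2 .
\]
Set $D_0=\Phi_0=0$.

{\bf Lemma 5}: {\it There is an absolute constant $t_0\ge1$ with the following property. Let $0\le t<T$. If $t\ge1$, assume that $G^{(t)}\in\cF$ and $\Phi_t\le L^{-t_0}$. Then $G^{(t+1)}\in\cF$ and
\begin{equation}\label{crude}
\Phi_{t+1}\lesssim\Phi_t+\nu^2 .
\end{equation}
If moreover $t\ge t_0$, then
\begin{equation}\label{fine}
\Phi_{t+1}\le(1+11/L)\Phi_t+O^*(\nu^2).
\end{equation}}

The bound (\ref{crude}) cannot be iterated $T$ times, as that would lose a power of $n$. For (\ref{fine}) we insert the step $M_{\omega_t}$. The reweighted sample behaves like a sample from $\tilde f_t$, so this step can hardly increase $E_t$. We then show that removing the weights moves the iterate and the reference path in almost the same way.

{\bf Proof of Lemma 5:} Write $G=G^{(t)}$, $G'=M_1G$ and $G''=M_{\omega_t}G$. Write $\eta=\eta_t$, $\tilde g_j=\tilde g_{jt}$ and $\tilde g_j'=\tilde g_{j,t+1}$, and use the same convention for $\tilde f$ and $\tg$. Statements that involve $G''$ are made only for $t\ge t_0$. The exponents below do not depend on $t_0$. By taking $t_0$ large we may therefore assume that $D_t$, and in those statements $\eta$, are below any prescribed absolute power of $1/L$.

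\noindent{\bf Step 1.} We first bound the effect of the E-step. Put
\[
b_j^2=P_n(\sqrt{\gamma_j}-\sqrt{\tilde\gamma_{jt}})^2+\nu^2/p+\nu^2w_j,\qquad b^2=\sum_jb_j^2 .
\]
Then $\nu^2\le b^2\lesssim D_t^2+\nu^2$, by Lemma 3(c), or by Lemma 2(a) if $t=0$. The Cauchy--Schwarz inequality gives $P_n|\gamma_j-\tilde\gamma_{jt}|\le2b_j(P_n\tilde\gamma_{jt})^{1/2}+b_j^2$. Hence, for $s$ as in Lemma 3(d),
\begin{equation}\label{estep}
|P_n(s\gamma_j)-P(s\tilde\gamma_{jt})|\lesssim b_j\sqrt{w_j}+b_j^2 .
\end{equation}

\noindent{\bf Step 2.} We show that
\begin{align}
\|\bg'-\tg'\|\lesssim b,\qquad\|\bg''-\tg\|&\lesssim b,\label{first}\\
\|(\bg'-\tg')-(\bg''-\tg)\|&\lesssim\eta b+\nu .\label{second}
\end{align}
Let $\epsilon_j=b_j/\sqrt{w_j}\ge\nu$. Call $j$ {\it regular} if $\epsilon_j\le L^{-c_1}$, where the absolute constant $c_1\ge1$ is chosen below.

Let $j$ be regular. Then $w_j\ge\nu^2/p\ge n^{-2}$. Consider the moment vectors
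\[
m'=\frac{P_n(\tau\gamma_j)}{w_j},\quad m''=\frac{P_n(\tau\omega_t\gamma_j)}{w_j},\quad
\tilde m'=\frac{\int\tau\tilde g_j'}{w_j},\quad\tilde m=\frac{\int\tau\tilde g_j}{w_j}.
\]
Since $\omega_t\tilde\gamma_{jt}f_0=\tilde g_j$ on $B$, Lemma 2(d) and (\ref{estep}) give
\begin{equation}\label{mom}
\begin{aligned}
&|m'-\tilde m'|\lesssim\epsilon_j,\qquad|m''-\tilde m|\lesssim\epsilon_j,\qquad|\tilde m'-\tilde m|\lesssim\eta,\\
&|(m'-m'')-(\tilde m'-\tilde m)|\lesssim\eta\epsilon_j+\nu .
\end{aligned}
\end{equation}
These exponents do not depend on $c_1$.

Let ${\mathcal M}$ be the set of moment vectors whose mass, mean and covariance matrix satisfy
\[
1/4\le\pi\le4,\qquad V\succeq h^2I/4,\qquad|\mu|^2+\tr V\le4L^2 .
\]
This set is convex, since mixing two measures preserves each condition. By Lemma 2(b) and (\ref{mom}), we can fix $c_1$ so that all four vectors lie in ${\mathcal M}$. In particular no eigenvalue of this component is raised in Case B. Define a map from ${\mathcal M}\times[0,1]$ to $L^2$ by
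\[
\Lambda(m,\beta)=\Big\{\pi\,\varphi\Big(\cdot\,;\mu,\frac{\pi V+\beta S_x}{\pi+\beta}\Big)\Big\}^{1/2}.
\]
Its first and second derivatives are $\Lambda$ times polynomials of degree at most four with coefficients $O^*(1)$. Their norms are therefore $O^*(1)$. With $\beta=\alpha/w_j\le2\epsilon_j^2$, the square roots of $g_j'$, $g_j''$, $\tilde g_j'$ and $\tilde g_j$ are $\sqrt{w_j}\,\Lambda$ evaluated at $(m',\beta)$, $(m'',\beta)$, $(\tilde m',0)$ and $(\tilde m,0)$.

By the mean value theorem, the $j$th coordinates in (\ref{first}) have norm $O^*(b_j)$. Next write $\Lambda(m',\beta)-\Lambda(m'',\beta)$ and $\Lambda(\tilde m',0)-\Lambda(\tilde m,0)$ as integrals of the derivative along segments. Corresponding points of the two segments are at distance $O^*(\epsilon_j)$. By (\ref{mom}), the $j$th coordinate in (\ref{second}) has norm $O^*(\eta b_j+\nu\sqrt{w_j})$.

Now let $j$ be irregular. Then $w_j\lesssim b_j^2$, and $\pi_j',\pi_j''\lesssim b_j^2$ by (\ref{estep}). So the $j$th coordinates in (\ref{first}) again have norm $O^*(b_j)$. By Lemma 4(b),
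\[
H^2(g_j'',g_j')\le\KL(g_j'',g_j')\lesssim\eta^2\pi_j' .
\]
With Lemma 2(c), this shows that the $j$th coordinate in (\ref{second}) has norm $O^*(\eta b_j)$. Summing squares proves (\ref{first}) and (\ref{second}).

The irregular indices have $\sum w_j\le L^{2c_1}b^2<1/2$, so some index is regular. Its component alone exceeds $e^{-L^{11}}$ on $B$. Hence $G',G''\in\cF$.

For every $j$ we have $\alpha\,\tr(S_x\Sigma_j'^{-1})\lesssim b_j^2$. For regular $j$ this holds because the trace is $O^*(1)$. For irregular $j$ the left side is at most $d(\pi_j'+\alpha)$. The log-determinants in (\ref{pen}) are $O^*(1)$. Using Lemma 4(b), we obtain
\begin{equation}\label{penb}
\Pi(G')\lesssim b^2,\qquad|\Pi(G')-\Pi(G'')|\lesssim\eta b^2 .
\end{equation}
By (\ref{klh}), (\ref{first}) and Lemma 2(b),
\begin{equation}\label{klb}
\KL(u_{t+1},f')\lesssim b^2,\qquad\KL(u_t,f'')\lesssim b^2 .
\end{equation}
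This proves (\ref{crude}).

\noindent{\bf Step 3.} Let $t\ge t_0$. We show that
\begin{equation}\label{klc}
\KL(u_{t+1},f')\le\KL(u_t,f'')+O^*(\eta b^2+\nu b).
\end{equation}
On $B$ put $y'=(f'/\tilde f')^{1/2}$ and $y=(f''/\tilde f)^{1/2}$. We need a pointwise and a mean-square comparison of $y'$ with $y$.

Let $Q_j=(x-\mu_j')^\top\Sigma_j'^{-1}(x-\mu_j')$. By Lemma 4(b), $|\log(g_j'/g_j'')|\lesssim\eta(1+Q_j)$. At a given $x\in B$, this is $O^*(\eta)$ for the indices with $Q_j\le L^{12}$. The other indices contribute at most $pe^{L-L^{12}/4}$ to $f'$ or $f''$, both of which exceed $e^{-L^{11}}$. With Lemma 2(b) we get
\begin{equation}\label{ptw}
|\log(y'/y)|\lesssim\eta\quad\mbox{on }B .
\end{equation}

Next let ${\mathbf e}=\bg''-\tg$, $r'=|\bg'|-|\tg'|$ and $r=|\bg''|-|\tg|$. By (\ref{first}), $\|r\|+\|r'\|\lesssim b$. By (\ref{unit}), the function $a\mapsto|a+{\mathbf e}|-|a|$ has local Lipschitz constant at most $2|{\mathbf e}|/|a|$. By Lemma 2(c), $|\tg'-\tg|\lesssim\eta|\tg|$ on $B$. Hence $|\tg'+{\mathbf e}|-|\tg'|=r+O^*(\eta|{\mathbf e}|)$ on $B$, and (\ref{second}) gives $\|(r'-r)1_B\|\lesssim\eta b+\nu$. Since $\tilde f^{1/2}(y'-y)=(\tilde f/\tilde f')^{1/2}r'-r$,
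\begin{equation}\label{msq}
\|\tilde f^{1/2}(y'-y)1_B\|\lesssim\eta b+\nu .
\end{equation}

The contributions of $B$ to the two divergences in (\ref{klc}) are $\int_B\tilde f'\psi(y')$ and $\int_B\tilde f\psi(y)$. Replacing the factor $\tilde f'$ by $\tilde f$ costs $O^*(\eta b^2)$, by (\ref{klb}). We then split $\R^d$ into three sets.

(i) On $B\cap\{y\notin[1/2,2]\}$ we use the fact that $d\log\psi/d\log y$ is bounded outside $[2/3,3/2]$. By (\ref{ptw}), $\psi(y')\le\{1+O^*(\eta)\}\psi(y)$. This set costs $O^*(\eta b^2)$.

(ii) On $B\cap\{y\in[1/2,2]\}$ we have $|\psi(y')-\psi(y)|\le C(|y-1|+|y'-1|)|y'-y|$. By (\ref{msq}) and the Cauchy--Schwarz inequality, this set costs $O^*(b(\eta b+\nu))$.

(iii) The contributions of $B^c$ are $\|\bg'1_{B^c}\|^2$ and $\|\bg''1_{B^c}\|^2$. By Lemma 2(b), (\ref{first}) and (\ref{second}), the two norms are $O^*(b)$ and differ by $O^*(\eta b+\nu)$.

This proves (\ref{klc}).

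\noindent{\bf Step 4.} For any array,
\[
\KL(u_t,f)+\Pi(G)+(P_n-P)\{\omega_t\log(u_t/f)\}=-\ell_{\omega_t}(G)+{\rm const}.
\]
Put $E''=\KL(u_t,f'')+\Pi(G'')$. Lemma 4(a) and Lemma 3(b) give
\[
(1-1/L)E''+\|\bg''-\bg\|^2\le(1+1/L)E_t+O^*(\nu^2).
\]
With (\ref{penb}) and (\ref{klc}), this yields
\[
E_{t+1}\le(1+3/L)E_t+O^*(\eta D_t^2+\nu D_t+\nu^2).
\]
By (\ref{second}), $D_{t+1}\le D_t+\|\bg''-\bg\|+O^*(\eta b+\nu)$. Squaring, and using $2ab\le a^2/L+Lb^2$ for the cross term,
\[
D_{t+1}^2\le(1+1/L)D_t^2+8LE_t+O^*(\eta D_t^2+\nu^2).
\]
For large $t_0$, the terms $O^*(\eta D_t^2)$ add up to at most $L^{-3}D_t^2$. Also $O^*(\nu D_t)\le L^{-3}D_t^2+O^*(\nu^2)$. Adding $L^{-2}$ times the second inequality to the first gives (\ref{fine}). \hfill$\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}}: The conclusions of Lemmas 2 and 3 hold with probability at least $1-n^{-2}$.

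\noindent{\bf Step 1.} Apply (\ref{crude}) for $t<t_0$ and (\ref{fine}) afterwards. Since $t_0$ is absolute and $T\le L$, induction gives $\Phi_t\lesssim\nu^2$, with one exponent for all $t\le T$. As $\nu$ is small, the hypothesis $\Phi_t\le L^{-t_0}$ is maintained.

We have $\eta_T\le2\nu$, so Lemma 2(b) gives $H(u_\infty,f_T)\le D_T+C\nu\lesssim\nu$. By (\ref{klh}), $\KL(u_\infty,f_T)\lesssim\nu^2$. Since $\int u_\infty\le\int f_T$, Lemma 3(b) gives $P_n\log(f_0/f_T)\le O^*(\nu^2)$. Also $\Pi(G^{(T)})\le\Phi_T$. The iteration does not decrease $pl_n$, by Lemma 4(a). Therefore
\begin{equation}\label{lower}
pl_n(G^{(t)})\ge l_n(G_0)-O^*(n\nu^2)\qquad\mbox{for all }t\ge T .
\end{equation}

\noindent{\bf Step 2.} Let $G$ be any output of the M-step with at most $p$ components. Adding the component $\varphi/n$ gives an array in $\cF$, with sum $\bar f\ge f$. By Lemma 3(b),
\[
P_n\log(f_0/f)\ge P_n\log(f_0/\bar f)\ge\KL(u_\infty,\bar f)/2-O^*(N/n).
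\]
Moreover $H^2(f,f_0)\le2\KL(u_\infty,\bar f)+8/n$. Hence
\begin{equation}\label{upper}
nH^2(f,f_0)\le4\{l_n(G_0)-l_n(G)\}+O^*(N).
\end{equation}
Since $l_n\ge pl_n$, (\ref{lower}) and (\ref{upper}) prove (\ref{main2}). For an arbitrary $G$ in the supremum in (\ref{main1}), delete the components with proportion zero and perform one iteration. This does not decrease $pl_n$. So (\ref{upper}) gives $pl_n(G)\le l_n(G_0)+O^*(N)$, which completes (\ref{main1}). \hfill$\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{T3}}: By the Borel--Cantelli lemma, (\ref{main1}) and (\ref{upper}) hold almost surely for large $n$. Since $p_n(G_0)$ is almost surely bounded, the PMLE has $pl_n\ge l_n(G_0)-\Delta_n$ and is accepted. An accepted fit has $l_n(G)\ge l_n(G_0)-3\Delta_n$, so (\ref{upper}) gives the Hellinger bound.

Take a sequence of accepted outputs. Pass to a subsequence along which each $\pi_j$ converges and each $(\mu_j,\Sigma_j)$ either converges to a nonsingular limit or leaves every compact set of nonsingular parameters. In the second case $\varphi_j=\varphi(\cdot;\mu_j,\Sigma_j)$ concentrates on thin slabs or escapes from every ball, so $\int\min(\varphi_j,f_0)\to0$. Since $\pi_j\le\int\min(\varphi_j,f)$ and $f\to f_0$ in $L^1$, we get $\pi_j\to0$. The limit is thus a finite mixing distribution with density $f_0$. Finite normal mixtures are identifiable \cite{ys}, so the limit is $G_0$. \hfill$\Box$

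\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{T4}}: Let $G$ be a local maximum. Put $\varphi_j=\varphi(\cdot;\mu_j,\Sigma_j)$ and $\varphi_j^0=\varphi(\cdot;\xi_j,h^2I)$.

\noindent{\bf Step 1.} Moving a small proportion of the mass to component $j$ shows that
\begin{equation}\label{kkt}
P_n(\varphi_j/f)\le1\qquad\mbox{for all }j .
\end{equation}
By Jensen's inequality, changing $\varphi_j$ alone raises $pl_n^*$ at least as much as it raises $nP_n(\gamma_j\log\varphi_j)+a_n\int\varphi_j^0\log\varphi_j$, with $\gamma_j$ held fixed. This function is concave in $(\Sigma_j^{-1}\mu_j,\Sigma_j^{-1})$, which ranges over a convex set. So $\varphi_j$ maximizes it. That is, $\mu_j$ and $\Sigma_j$ are the mean and covariance matrix of the measure $n\gamma_jP_n+a_n\varphi_j^0$, with eigenvalues raised to $h^2$. In particular $|\mu_j|\le L$ and $\Sigma_j\preceq2L^2I$. On $B$ we then have $|\log\varphi_j|\le L^{11}$ and $f\ge e^{-L^{11}}$.

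\noindent{\bf Step 2.} Call $j$ {\it displaced} if $\KL(\varphi_j^0,\varphi_j)>e^{-L}$. We show that fewer than $\lceil L^{13d}\rceil$ indices are displaced. Suppose that $J$ is a set of that many displaced indices.

Let $\lambda_j$ be $\log(\varphi_j/\varphi_j^0)$, centred to have mean zero under $\varphi_j$. The normal densities $\varphi_{j,s}\propto\varphi_je^{s\lambda_j}$ belong to the parameter space for all small $|s|$. Let $\kappa_j(s)=\KL(\varphi_j^0,\varphi_{j,s})$. This function is convex and vanishes at $s=-1$. Hence $\kappa_j'(0)\ge\kappa_j(0)>e^{-L}$ for $j\in J$. Also $\kappa_j''(0)=\int\lambda_j^2\varphi_j\lesssim1$. Stationarity in $s$ gives $nP_n(\gamma_j\lambda_j)=a_n\kappa_j'(0)$.

Let $\epsilon=e^{-3L}$, and let $(y_j)_{j\in J}$ be a unit vector with $\sum\pi_jy_j=0$. Replace $\pi_j$ by $\pi_j(1+sy_j)$ and $\varphi_j$ by $\varphi_{j,\epsilon sy_j}$. The derivative of $f$ at $s=0$ is $\dot f=\sum_Jy_jg_j(1+\epsilon\lambda_j)$. The second derivative of $pl_n^*$ is at least
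\[
\sum_{j\in J}y_j^2\{2\epsilon a_n\kappa_j'(0)-\epsilon^2(n+a_n)\kappa_j''(0)\}-nP_n(\dot f/f)^2
\ge e^{-5L}-nP_n(\dot f/f)^2 .
\]
By (\ref{poly}), each $g_j(1+\epsilon\lambda_j)$ is within $e^{-L^{12}}$ on $B$ of a polynomial of degree at most $3L^{12}$. These polynomials span a space of dimension less than $|J|-1$. We can therefore choose $y$ so that their combination vanishes. Then $nP_n(\dot f/f)^2\le n|J|e^{2L^{11}-2L^{12}}<e^{-5L}$. The second derivative is positive, a contradiction.

\noindent{\bf Step 3.} Every lattice point $\xi$ thus has a copy $j$ that is not displaced. For this copy, $|\mu_j-\xi|/h$ and $|h^2\Sigma_j^{-1}-I|$ are at most $Ce^{-L/2}$. Hence $\varphi_j^0\le e^{1/(4n)}\varphi_j$ on $B$. By (\ref{kkt}),
\begin{equation}\label{grid}
P_n\{\varphi(\cdot;\xi,h^2I)/f\}\le e^{1/(4n)}\qquad\mbox{for every lattice point }\xi .
\end{equation}

Let $G'\in\cG_K$. Subtracting $h^2I$ from its covariance matrices gives a mixture density $f_*$ from $\cG_{2K}$, with $f(x;G')=\int f_*(x-hz)\varphi(z)\,dz$. The bounds (\ref{f1}) and (\ref{f2}) hold for $f_*$, with $2K$ for $K$. Apply Lemma 1 to $\Gamma(z)=f_*(x-hz)\varphi(z)$. By (\ref{f1}), the region $z\notin\cZ$ contributes at most $Cf_*(x)e^{-L^2/5}$ to the sum and to the integral. With $v=L^{-5d}$ we obtain
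\[
\sum_\xi vf_*(\xi)\varphi(x;\xi,h^2I)=f(x;G')\{1+O(e^{-L})\}\quad\mbox{on }B .
\]
Integrate this over $B$, and use (\ref{f1}) for the points with $|\xi|>L/4$. This gives $\sum_\xi vf_*(\xi)\le1+O(e^{-L})$. By (\ref{grid}), $P_n\{f(\cdot;G')/f\}\le1+1/n$. Since $\log y\le y-1$, we conclude that $l_n(G')-l_n(G)\le1$.

Finally let the data be sampled from $f_0$. They lie in $B$ except with probability $ne^{-3L}$. The proof of Lemma 3(b) for $t=\infty$ in Case B uses neither the reference path nor the number of components. By Step 1 it covers every local maximum. So (\ref{upper}) holds for all of them with $N=L^{13d}$, which gives the Hellinger bound. \hfill$\Box$

\end{document}
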